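\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathbb V}
\newcommand{\ms}{\mathfrak M}
\newcommand{\hms}{\widehat{\mathfrak M}}
\newcommand{\hZ}{\widehat{\mathcal Z}}
\newcommand{\Zs}{Z^{\rm sm}}
\newcommand{\ZN}{Z^{\rm Nek}}
\newcommand{\ee}{\mathbf e}
\newcommand{\ep}{\epsilon}
\newcommand{\SU}{{\rm SU}}
\newcommand{\U}{{\rm U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1:} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\QED}{\hspace*{\fill}{\it QED}\medskip}

\title{Testing Seiberg-Witten Theory to All Orders\\ with Commutative Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

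\begin{document}
\maketitle

\begin{abstract}
We evaluate the semi-classical instanton integrals of the $\N=2^*$ gauge theory in their original form, with no resolution of the moduli space and no $\Omega$-background. For every simple gauge group and every instanton number we prove that the integral converges absolutely, and we express it in terms of Chern-Schwartz-MacPherson classes. For $\SU(N)$ the result agrees with Seiberg-Witten theory to all orders in both the instanton number and the mass. It differs from Nekrasov's non-commutative prepotential by a VEV-independent term, which we determine. For an arbitrary group, including the exceptional ones, we calculate the $m^4$ term for all instanton numbers and find the Eisenstein series predicted by S-duality.
\end{abstract}

\section{Introduction}

Seiberg-Witten theory \cite{SW} predicts the values of an infinite sequence of integrals. In the $\N=2^*$ theory with gauge group $G$, adjoint mass $m$ and VEV $\phi$, the semi-classical method gives \cite{DKM,DHKM}
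\begin{equation}
\F=\F_{\rm pert}+\frac1{2\pi i}\sum_{k\geq1}\F_k\,q^k\ ,\qquad
\F_k=-m^2\hZ_k\ ,\qquad q=e^{2\pi i\tau}\ .
\label{prep}
\end{equation}
Here the centred instanton partition function $\hZ_k$ is an integral over the collective coordinates of $k$ instantons. It is hard to evaluate for two reasons. The moduli space is singular where instantons shrink to zero size, and nothing prevents small instantons from moving far apart.

The first test at all instanton numbers was made by Hollowood \cite{H}, who obtained the $m^4$ term of $\F_k$ for $\SU(N)$. He resolved the singularities by making spacetime non-commutative. His argument has two unproved inputs. One is the value of a Gauss-Bonnet-Chern integral. The other is the hypothesis, going back to \cite{HKT}, that the resolution does not change the VEV-dependent part of $\F$.

Nekrasov \cite{Nek} then removed the second difficulty as well, by confining the instantons with an $\Omega$-background. This gives a sum over Young diagrams $\ZN$ (see also \cite{BFMT}). Nekrasov and Okounkov \cite{NO} showed that its logarithm reproduces the whole Seiberg-Witten prepotential of the $\U(N)$ theory. Their theorem concerns the doubly deformed problem. As far as we know, its relation to the integrals in \eqref{prep} has rested on physical arguments and low-order checks. The relation is not an equality, because the singularities contribute already at $k=1$ \cite{DHK,H}.

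Less is known for other groups, whose moduli spaces have no symplectic resolution \cite{Nak}. Bill\'o {\it et al.}~\cite{B1,B2} obtained the mass expansion for all simple $G$ from S-duality. For the classical groups they checked it at low instanton number against contour integrals. For the exceptional groups the multi-instanton terms are predictions.

In this paper we evaluate the undeformed integrals. We show that widely separated clusters decouple exactly, so that $\hZ_k$ is the connected part of an integral with compact support. We then show that each singular stratum enters the latter integral with a purely numerical weight.

We now state the predictions to be tested. For $\SU(N)$ the result of \cite{NO} is that the limit
\begin{equation}
\sum_k\F_k^{\rm Nek}q^k=-\lim_{\ep_1=-\ep_2\to0}\ep_1\ep_2\log\ZN
\label{no}
\end{equation}
exists at each order in $q$, and is the instanton part of the Seiberg-Witten prepotential, up to VEV-independent terms. For general $G$, let $n_\alpha\in\{1,2,3\}$ be the squared length of a long root divided by that of the root $\alpha$. The $m^4$ term of $2\pi i\F$ is predicted to be \cite{MNW,B1,B2}
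\begin{equation}
-\frac{m^4}{24}\sum_\alpha\frac{E_2(n_\alpha\tau)}{\alpha(\phi)^2}\ ,\qquad
E_2(\tau)=1-24\sum_{k\geq1}\sigma_1(k)q^k\ .
\label{pred}
\end{equation}
The sum is over all roots, and $\sigma_p(k)=\sum_{j|k}j^p$, which we set to zero if $k$ is not an integer.

\stm{Theorem}{Let $G$ be compact, simple and simply connected. Let $k\geq1$, and suppose that $\alpha(\phi)\neq0$ for every root.

(i) The integral $\hZ_k$, defined in \eqref{def}, converges absolutely.

(ii) It equals $f_k+c_k$. Here $f_k$ is the rational function defined by the Chern-Schwartz-MacPherson classes in \eqref{zsm}, and $c_k$ is the rational number \eqref{ck}, which depends only on $k$ and $G$.

(iii) For $G=\SU(N)$, exactly in $m$,
\begin{equation}
\F_k=\F_k^{\rm Nek}+m^2\big(N\sigma_{-1}(k)-c_k\big)\ .
\label{sun}
\end{equation}
For $\SU(2)$ the constant is
\begin{equation}
c_k=\sum_{rs=k}\Big[\frac1{r+s}-\frac{2(r-s)^2}{(r+s)^3}\Big]\ .
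\label{csu2}
\end{equation}

(iv) For every $G$, in agreement with \eqref{pred},
\begin{equation}
\F_k=-c_km^2+m^4\sum_\alpha\frac{\sigma_1(k/n_\alpha)}{\alpha(\phi)^2}+O(m^6)\ .
\label{allg}
\end{equation}}

\section{The Commutative Instanton Calculus}

In this section we define the integral and collect the tools needed to evaluate it. The proofs of the three lemmas are in the Appendices.

\subsection{The centred partition function}

Let $\ms_k=\C^2\times\hms_k$ be the moduli space of smooth framed $G$-instantons of charge $k$. It is connected \cite{BFG}, and its $L^2$ metric $g$ is hyper-K\"ahler. The maximal torus $T\subset G$ and the rotations $\U(1)^2$ of $\C^2$ act on it. Parameters $\phi\in\mathfrak t_\C$ and $\ep_1,\ep_2\in\C$ define a complex vector field $V=V_\phi+V_\ep$, normalized so that $Vw=i\omega w$ for a holomorphic function $w$ of weight $\omega$. We put $\ep_\pm=\frac12(\ep_1\pm\ep_2)$, $\mu=m+\ep_+$, and
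\begin{equation}
D=d+\iota_V\ ,\qquad\lambda=g(\bar V_\phi,\cdot)\ ,\qquad
\R=-i(R+\nabla V)\ ,\qquad\ee=\det(\R-\mu)\ .
\end{equation}
Here $R$ is the curvature two-form, and the determinant is taken on the holomorphic tangent bundle of the space being integrated over. The form $\ee$ is $D$-closed. We define
\begin{equation}
\hZ_k=\int_{\hms_k}e^{-D\lambda}\,\ee\ .
\label{def}
\end{equation}
Every integral over a complex $n$-fold includes a factor $(-2\pi)^{-n}$, so that an isolated fixed point with tangent weights $\omega$ contributes $\prod(1-\mu/\omega)$.

At $\ep=0$, \eqref{def} is the collective coordinate integral of \eqref{prep} in its standard Mathai-Quillen form \cite{MQ,DHKM,H}. Half of the Grassmann coordinates are the differentials, and $|V_\phi|^2$ is the potential of the constrained instanton. Integrating over the other half, with their four-fermion, Yukawa and mass couplings, gives $\ee$. We keep $\ep$ as an auxiliary variable. It does not appear in $\lambda$, so it does not confine the positions of the instantons.

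The space $\hms_k$ is a cone, and its dilation vector field $\mathcal E$ obeys $\nabla\mathcal E=1$. Hence $R(\mathcal E,\cdot)=0$, and the top-degree part of $\ee$ vanishes. The rotation conjugate to $\ep_+$ is obtained from $\mathcal E$ by the complex structure, so it simply adds $\ep_+$ to $\R$. Thus $\ee$ is independent of $\ep_+$ at fixed $m$. It is also even in $m$, since $\R-\ep_+$ lies in the symplectic Lie algebra.

\subsection{Small instantons}

Fix an embedding $G\subset\SU(n)$ of Dynkin index $d$, and put $\kappa=dk$ and $K=\U(\kappa)$. For $\SU(N)$ we take $n=N$. Let $\VV$ be the flat space of ADHM data $z=(B_1,B_2,I,J)$ for $\SU(n)$ at charge $\kappa$. The constraints are
\begin{equation}
[B_1,B_2]+IJ=0\ ,\qquad
[B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-J^\dagger J=0\ .
\label{adhm}
\end{equation}
The solutions modulo $K$ form the Uhlenbeck space, which is also the affine quotient of the first equation by $\GL(\kappa)$ \cite{Don,Nak}. A point of it consists of a smooth instanton together with some points of $\C^2$. On the smooth instantons the quotient metric is a multiple of the $L^2$ metric \cite{Mac}, and it restricts to a multiple of $g$ on $\ms_k$. The multiple drops out of \eqref{def} by scaling. We measure the total size of the instantons by
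\[
\rho^2=|I|^2+|J|^2\ ,
\]
and call a configuration {\it point-like} if $\rho=0$.

Homogeneous generators $w_a$ of the $\GL(\kappa)$-invariant polynomials, with torus weights $\omega_a$, embed the Uhlenbeck space in a vector space $W$. We choose them to be $\tr B_1$, $\tr B_2$ and functions of the centred data. Let $U_k$ be the locus where the smooth instanton is a $G$-instanton. It is the union of the connected strata
\begin{equation}
\ms_{k-l}\times S_{\bf j}\ ,\qquad0\leq l\leq k\ ,
\label{strata}
\end{equation}
where $S_{\bf j}$ consists of distinct points whose multiplicities form a partition ${\bf j}$ of $dl$.

\stm{Lemma 1}{$U_k$ is a closed subvariety of $W$. There are $\GL(\kappa)$-invariant polynomial vector fields on $\VV$, preserving the first equation of \eqref{adhm}, whose flows preserve each stratum and which span its tangent space at every point.}

\subsection{Integration near the singularities}

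Call a smooth form on a semi-algebraic manifold {\it tame} if, off a semi-algebraic set of lower dimension, it equals $F^*\beta$, where $F$ is a bounded semi-algebraic map to some $\mathbb R^M$ and $\beta$ is a smooth form there. This is a variant of the minimal forms of Kontsevich and Soibelman \cite{HLTV}. A family is {\it uniformly tame} if $F$ varies in a bounded semi-algebraic family and $\beta$ in a $C^\infty$-bounded set.

Sums, products and exterior derivatives of tame forms are tame. A tame form of top degree is absolutely integrable, with a uniform bound in uniformly tame families. Indeed, $\int|dF_{i_1}\cdots dF_{i_p}|$ is at most the volume of a box times the largest number of isolated points in a fibre, and that number is bounded in semi-algebraic families \cite{BCR}.

Let $Y$ be a smooth Zariski-open subset of an affine variety $U$. A form $\beta$ on $Y$ which is tame near each point of $U$ therefore defines a current $[\beta]$ of locally finite mass on the ambient vector space.

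\stm{Lemma 2}{If such a form has pure type $(p,p')$, then $d[\beta]=[d\beta]$.}

In other words, the singularities produce no boundary terms. We shall combine this with the support theorem \cite[\S4.1]{Fed}, \cite[\S III.2]{Dem}. Suppose that a $p$-dimensional current and its boundary have locally finite mass. If the current is supported on an analytic set of real dimension less than $p$, it vanishes. If it is closed and supported on a complex variety of real dimension $p$, it is a linear combination of the irreducible components. The mass hypothesis holds for every component of a $D$-closed current of locally finite mass, since on such a current $d=-\iota_V$.

It remains to see that our integrand is tame. When a compact group acts by isometries, its {\it mechanical connection} $A$ is defined wherever the stabilizer is finite: $A(u)$ is the Lie algebra element that generates the orthogonal projection of $u$ onto the orbit. In the instanton calculus it involves the operator ${\bf L}^{-1}$ of \cite{DKM}, which diverges at small instantons. Below, ``Nash'' means smooth and semi-algebraic.

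\stm{Lemma 3}{Let a compact group act on an invariant Nash submanifold $M$ of a representation, with a smooth invariant metric. Over any compact subset of $M$, (a) $A(v)$ is bounded for every smooth invariant vector field $v$, and (b) $A$ is tame if the metric is Nash.}

Apply this to $K$ acting on $\VV$. There $A$ is pulled back from the unit sphere, so it is tame globally. Choose semi-algebraic ADHM representatives over $\ms_k$, and a semi-algebraic unitary frame $e_i\in\VV$ of the horizontal tangent space, both compatible with dilations. The matrices of the Levi-Civita connection and of $\nabla V$ are
\begin{equation}
\langle e_i,de_j-A\cdot e_j\rangle\ ,\qquad
\langle e_i,(V-A(V))\cdot e_j\rangle\ ,
\label{lc}
\end{equation}
where $V$ acts linearly on $\VV$, and complex parameters are handled by linearity. Both matrices are tame. Hence $\ee$ is tame on the whole of $\ms_k$, and likewise on $\hms_k$.

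\subsection{Chern classes of the strata}

Let $\nu$ be a torus-invariant constructible function on $W$. Its equivariant Chern-Schwartz-MacPherson class \cite{MacP,Ohm}, homogenized with $-\mu$ and divided by $\prod_a\omega_a$, is a rational function $\CC(\nu)$ of $(\phi,\mu,\ep)$. It is linear in $\nu$ and has the following properties.

(C1) Let $f:Y\to W$ be proper and equivariant, with $Y$ smooth, and let $f_*1$ be the function giving the Euler characteristics of the fibres. Then $\CC(f_*1)=\int_Y\det(\R-\mu)$, evaluated by the fixed-point formula. By resolution of singularities such functions span all $\nu$. So $\CC$ is unchanged by proper push-forward, is multiplicative on products, and equals $\nu(0)$ at $\mu=0$.

(C2) Let $S\subset W$ be a closed invariant subvariety of even dimension, with local Euler obstruction ${\rm Eu}_S$. Give the fibres of $T^*W$ an additional weight $\mu$. Then $\CC({\rm Eu}_S)$ is the equivariant class of the conormal variety of $S$, divided by $\prod_a\omega_a$ \cite[Theorem 1.1]{AMSS}.

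The value of $\CC$ for a free point in $\C^2$ is
\[
X=\frac{(\mu-\ep_1)(\mu-\ep_2)}{\ep_1\ep_2}=\frac{m^2-\ep_-^2}{\ep_+^2-\ep_-^2}\ .
\]
We define $\Zs_k=\CC(1_{\ms_k})$, and define $f_k$ by
\begin{equation}
\Zs=\sum_{k\geq0}\Zs_kq^k=\exp\Big(X\sum_{k\geq1}f_kq^k\Big)\ .
\label{zsm}
\end{equation}
This does not depend on the embedding of $G$. A subset of $\ms_k$ is bounded in $W$ exactly when $|z|^2\propto g(\mathcal E,\mathcal E)$ is bounded on it. So for two embeddings the closure of $\ms_k$ in $W\times W'$ is proper over both factors, and (C1) applies.

We need two consequences of (C1). First, adding $\ell$ labelled points with given multiplicities is a finite map, and it multiplies $\CC$ by $X^\ell$. The resulting push-forwards are triangular with respect to the strata. Hence for $l>0$
\begin{equation}
\CC(1_{\ms_{k-l}\times S_{\bf j}})=X\,Q_{\bf j}(X)\,\Zs_{k-l}\ ,
\label{strat}
\end{equation}
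where $Q_{\bf j}$ is a polynomial with numerical coefficients. Now take $G=\SU(N)$, give a point of multiplicity $j$ the weight $\gamma_j$, and sum over $\ell$ with a factor $1/\ell!$. This multiplies $\Zs$ by $\exp(X\sum\gamma_jq^j)$. The corresponding function equals $\prod_i\nu_{j_i}$ on \eqref{strata}, where $1+\sum\nu_jq^j=\exp\sum\gamma_jq^j$. The fibres of the non-commutative resolution are products of punctual Quot schemes, whose Euler characteristics are generated by $\prod_j(1-q^j)^{-N}$. Therefore
\begin{equation}
\ZN=\Zs\exp\Big(NX\sum_j\sigma_{-1}(j)q^j\Big)\ .
\label{neksm}
\end{equation}

Second, fix a root $\alpha$, and let $\phi\to\phi+L\phi'$ with $\phi'$ generic in $\ker\alpha$ and $L\to\infty$. We call this the {\it $\alpha$-limit}. In (C1), every direction normal to the fixed locus of $\ker\alpha$ contributes a factor tending to $1$. A variety has the same Euler characteristic as its fixed locus, so the limit restricts $\nu$ to the fixed locus (compare \cite{Web}). A smooth fixed instanton has holonomy in the centralizer of $\ker\alpha$. Its abelian part is flat, so it is an instanton of the root $\SU(2)$, whose index in $G$ is $n_\alpha$. Thus
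\begin{equation}
\Zs_G(q)\longrightarrow\Zs_{\SU(2)}(q^{n_\alpha})\ ,
\label{levi}
\end{equation}
where the root of $\SU(2)$ takes the value $a=\alpha(\phi)$.

\section{One Instanton}

The case $G=\SU(2)$, $k=1$ shows what to expect. The centred space is the flat cone $(\C^2\setminus0)/\mathbb Z_2$, with weights $\ep_+\pm a/2$. The integral \eqref{def} is Gaussian:
\begin{equation}
\hZ_1=\frac12\prod_\pm\Big(1-\frac\mu{\ep_+\pm a/2}\Big)
=\frac12-\frac{2(m^2-\ep_+^2)}{a^2-4\ep_+^2}\ .
\label{one}
\end{equation}
At $\ep=0$ this gives $\F_1=-m^2/2+2m^4/a^2$, the result of \cite{DKM}. The two fixed points of the Eguchi-Hanson resolution give the same expression for $\ZN_1/X$, with $\frac12$ replaced by $2$. By \eqref{neksm},
\begin{equation}
f_1=-\frac{2(m^2-\ep_+^2)}{a^2-4\ep_+^2}\ .
\label{f1}
\end{equation}
So the three quantities $f_1$, $\ZN_1/X$ and $\hZ_1$ count the point-like instanton with weights $0$, $2$ and $\frac12$, and they agree otherwise. For $k>1$ a point-like instanton can sit in the field of smooth ones, and we must show that its weight is still a constant.

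\section{Two Clusters of Instantons}

We now compare the metric near a point-like configuration with a product metric. The estimate has to remain valid when each cluster degenerates further.

\subsection{The metric}

Let $b$ be a point-like configuration whose points do not all coincide. Exchanging the two complex directions if necessary, we can split $b$ into blocks of sizes $\kappa_1,\kappa_2$ on which $B_1$ has disjoint spectra. Put $K_0=\U(\kappa_1)\times\U(\kappa_2)$. Given block data $y=(y_1,y_2)$ near $b$, form $z(y)\in\VV$ by giving $B_2$ the off-diagonal blocks $C_{ij}$ which solve
\begin{equation}
B_1^{(i)}C_{ij}-C_{ij}B_1^{(j)}=-I_iJ_j\ .
\label{fact}
\end{equation}
The map $z(y)$ is holomorphic and equivariant under $K_0^\C$, with $C=O(\rho^2)$ and $dC=O(\rho)$. It solves the complex constraint exactly when both $y_i$ do. Conversely, every solution whose spectrum splits in this way can be brought to this form, uniquely up to $K_0^\C$. This is the factorization isomorphism \cite{BFG}. Near $b$ it identifies $\ms_k$ with $\ms_{k_1}\times\ms_{k_2}$, where $\kappa_i=dk_i$ (see Appendix B). If $d$ does not divide the $\kappa_i$, both sides are empty.

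We can write $\lambda=(\partial-\bar\partial)H$, where the moment map $H$ is a constant multiple of $\tr\,\bar\phi(I^\dagger I-JJ^\dagger)$. Let $g_0$, $H_0$ and $\rho_0$ be the metric, moment map and size for the product.

\stm{Proposition 1}{Uniformly near $b$,
\begin{equation}
g=(1+O(\rho))\,g_0\ ,\qquad H=H_0+O(\rho^4)\ ,\qquad\rho=(1+O(\rho^2))\,\rho_0\ .
\label{comp}
\end{equation}}

\pf Let $y_1,y_2$ be smooth instantons solving both constraints. We first find $\Gamma=1+O(\rho_0^2)$ in $\GL(\kappa)$ such that $\Gamma z(y)$ solves the real constraint, that is, such that $\Gamma z(y)$ is a critical point of the norm on its orbit.

For arbitrary block data near $b$, let $P(y)$ be the minimum of $|e^\eta z(y)|^2$ over small off-diagonal Hermitian matrices $\eta$. The Hessian in $\eta$ is positive because the spectra are disjoint. The gradient at $\eta=0$ is the off-diagonal part of the real constraint, which is $O(\rho_0^2)$. So the minimum is at $\eta=O(\rho_0^2)$, and
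\[
P=|y|^2+\psi\ ,\qquad\psi=O(\rho_0^4)\ ,
\]
with $\psi$ smooth and $K_0$-invariant.

The real polynomial invariants of $K_0$ are generated by traces of words in the $B$'s and their adjoints, and by invariants $t_i$ which are quadratic in $(I,J)$ and their adjoints. By Schwarz's theorem \cite{Sch}, $\psi$ is a smooth function of these generators. In its Taylor expansion in the $t_i$, the constant and linear terms vanish identically as functions of $y$, since $\psi=O(\rho_0^4)$. Hence $\psi=\sum t_it_j\psi_{ij}$ with $\psi_{ij}$ smooth and invariant. With $d^c=i(\bar\partial-\partial)$, it follows that
\begin{equation}
d^c\psi=\sum_it_i\beta_i\ ,
\label{dcpsi}
\end{equation}
where the $\beta_i$ are smooth invariant one-forms.

For $0\leq u\leq1$, the function $P_u=|y|^2+u\psi$ is a K\"ahler potential near $b$. We follow its critical point on the $K_0^\C$-orbit of $y$, starting from $y$ at $u=0$. Differentiating the condition $d^cP_u(\xi\cdot y)=0$, for $\xi\in\mathfrak k_0$, gives the equation $\dot y=iA_u(v_u)\cdot y$. Here $A_u$ is the mechanical connection of the metric defined by $P_u$, and $v_u$ is a constant multiple of the vector field dual to $d^c\psi$. Apply Lemma 3(a) to each term of \eqref{dcpsi}, treating $u$ as an extra coordinate. This gives $A_u(v_u)=O(\rho_0^2)$. The solution therefore exists up to $u=1$, where it equals $\gamma y$ with $\gamma=1+O(\rho_0^2)$. The directions $\mathfrak k$, $\eta$ and $\mathfrak k_0^\C$ span the tangent space of $\GL(\kappa)$ near the identity, so $\Gamma=e^\eta\gamma$ has the required property. The estimates for $H$ and $\rho$ follow at once.

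The length of a tangent vector $\delta z=dz(\delta y)$ in the quotient is the minimum of $|\Gamma(\delta z-\xi\cdot z)|$ over $\xi\in\mathfrak{gl}(\kappa)$. Split $\xi=\xi_0+\xi'$ into diagonal and off-diagonal blocks. Put $\delta y'=\delta y-\xi_0\cdot y$, and let $y^0$ be $y$ with $I=J=0$. By equivariance,
\[
\delta z-\xi\cdot z=\delta y'-\xi'\cdot y^0+O(\rho)\big(|\delta y'|+|\xi'|\big)\ .
\]
The first two terms on the right are orthogonal, and $|\xi'\cdot y^0|\geq c|\xi'|$ with $c>0$. So the minimum is $(1+O(\rho))\min_{\xi_0}|\delta y'|$, which is the estimate for $g$. \QED

\subsection{Convergence}

We claim that for some $c>0$
\begin{equation}
|V_\phi|^2\geq c\rho^2\qquad\text{on }\ms_k\ .
\label{size}
\end{equation}
By translations, scaling and compactness, it is enough to check this near each centred point of $U_k$ with $|z|=1$. If the point is point-like, use \eqref{comp} and induction on $k$. Otherwise it contains a smooth instanton. This is moved by the real or the imaginary part of $\phi$, since their common centralizer is abelian. So the derivative of some $w_a$ along one of these two fields is non-zero at the point. Since $|dw_a|_g$ is bounded by the norm of $dw_a$ on $\VV$, it follows that $|V_\phi|$ is bounded below nearby. This proves \eqref{size}.

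Let $V_i$ be the vector fields of a basis of $\mathfrak t$, so that $|V_i|=O(\rho)$. The group $K\times T$ has finite stabilizers at generic points over $\ms_k$. Let $\theta^i$ be the $\mathfrak t$-components of its mechanical connection on $\VV$. Then
\[
\vartheta\equiv\frac\lambda{\rho^2}=\sum_i\frac{g(\bar V_\phi,V_i)}{\rho^2}\,\theta^i\ .
\]
By Lemma 3 and scale invariance, $\vartheta$ is tame on all of $\ms_k$, and $\vartheta(V_\ep)=O(|\ep|)$. So for small $\ep$, \eqref{size} gives ${\rm Re}\,\vartheta(V)\geq c/2$. With $s=t\rho^2$ we have
\begin{equation}
\Phi_t\equiv e^{-tD\lambda}\,\ee=(1-ds\wedge\vartheta)\,e^{-sD\vartheta}\,\ee\ .
\label{phit}
\end{equation}
Because of the exponential decay, this depends smoothly on $s/(1+s)\in[0,1]$. Hence the forms $\Phi_t$, $t\geq0$, are uniformly tame, and they remain so after multiplication by $e^{cs/4}$.

Taking $t=1$ on $\hms_k$ proves part (i) of the Theorem. The constants are locally uniform in $\phi$, and the map $F$ in the definition of tameness can be chosen independently of the parameters. So $\hZ_k$ is also continuous in $(\phi,m,\ep)$ near $\ep=0$.

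\section{Arbitrary Instanton Number}

We now relate $\hZ_k$ to an integral with compact support. Take generic parameters, so that no $\omega_a$ vanishes. Let $\chi_a$ be a smooth compactly supported function of $|w_a|$, equal to $1$ near $0$. The form
\begin{equation}
\Psi=\prod_a\big(\chi_a+\omega_a^{-1}d\chi_a\wedge d\arg w_a\big)
\label{Psi}
\end{equation}
is $D$-closed. It is an equivariant Thom form of $W$ divided by $\prod_a\omega_a$. We define
\[
Z_k=\int_{\ms_k}\Psi\,\ee\ ,\qquad Z=1+\sum_{k\geq1}Z_kq^k\ .
\]
Each $Z_k$ is a polynomial in the parameters and the $\omega_a^{-1}$. We shall calculate it in two ways.

\subsection{Exponentiation}

The first calculation makes precise the extensivity argument of \cite{Nek}.

\stm{Proposition 2}{At each order in $q$, and for small generic $\ep$,
\begin{equation}
Z=\exp\Big(X\sum_{k\geq1}\hZ_kq^k\Big)\ .
\label{exp}
\end{equation}}

\pf The components of $\Phi_t$ have type $(p,p)$, and $\partial_t\Phi_t=-D(\lambda\Phi_t)$. The $(1,0)$ and $(0,1)$ parts of $\lambda$ are tame on bounded sets, because they are combinations of the Hermitian products of $dz$ with the horizontal lifts of the $V_i$. By Lemma 2, the currents $[\Phi_t]$ are $D$-closed and $Z_k=\int\Psi\Phi_t$ for all $t$.

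Let $[j_1,\ldots,j_\ell]$ be the current of integration over $(\C^2)^\ell$, mapped to $W$ by placing point-like $G$-instantons of charges $j_i$ at the $\ell$ points. We claim that as $t\to\infty$
\begin{equation}
[\Phi_t]\longrightarrow\sum_\ell\frac1{\ell!}\sum_{j_1+\cdots+j_\ell=k}\
\prod_{i=1}^\ell\big(\ep_1\ep_2X\hZ_{j_i}\big)\,[j_1,\ldots,j_\ell]\ .
\label{lim}
\end{equation}
This implies \eqref{exp}, since $\Psi$ integrates to $(\ep_1\ep_2)^{-\ell}$ over $(\C^2)^\ell$.

We prove \eqref{lim} by induction on $k$. The masses of the $[\Phi_t]$ are locally uniformly bounded, so it suffices to identify the limit of an arbitrary convergent subsequence. By \eqref{phit}, such a limit is supported on the point-like configurations.

Consider first a configuration $b$ as in Section 4.1. Interpolate between the product and the true geometry with the K\"ahler metrics $g_u=(1-u)g_0+ug$, whose moment maps are $H_u=(1-u)H_0+uH$. In terms of the corresponding Hermitian matrices $h_u$, the connection is
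\[
\nabla_u=(1-u)\,h_u^{-1}h_0\nabla_0+u\,h_u^{-1}h_1\nabla_1\ .
\]
By \eqref{comp} the matrices $h_u^{-1}h_i$, and the changes between unitary frames, are bounded and semi-algebraic. So the matrices \eqref{lc} remain tame, and the bounds of Section 4.2 hold uniformly in $u$.

Split $D=\partial_V+\bar\partial_V$, with $\partial_V=\partial+\iota_{V^{0,1}}$ and $\bar\partial_V=\bar\partial+\iota_{V^{1,0}}$. Denoting $\partial_u$ by a dot, we have
\[
D\lambda=2\bar\partial_V\partial_VH\ ,\qquad
\dot\R=-i\bar\partial_V\dot\nabla\ ,\qquad
\dot\nabla=\nabla^{1,0}(h^{-1}\dot h)\ .
\]
With the Bianchi identity these give the equivariant Bott-Chern formula \cite{Bis}
\begin{equation}
\dot\Phi_t=\bar\partial_V\partial_V\Upsilon_t\ ,\qquad
\Upsilon_t=-e^{-tD\lambda}\Big(2t\dot H\,\ee+i\,\tr\big[{\rm adj}(\R-\mu)\,h^{-1}\dot h\big]\Big)\ ,
\label{bc}
\end{equation}
where adj is the adjugate matrix. The form $\partial_V\Upsilon_t$ is given by the same expression with $\dot H$ replaced by $\partial\dot H$ and $h^{-1}\dot h$ by $\dot\nabla$. Both forms are tame and have pure type in each degree. Applying Lemma 2 twice shows that \eqref{bc} holds as an identity of currents.

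By \eqref{comp}, $t\dot H=O(s^2/t)$ and $h^{-1}\dot h=O((s/t)^{1/2})$. The powers of $s$ are absorbed by the spare factor $e^{-cs/4}$, so $[\Upsilon_t]$ has mass $O(t^{-1/2})$. Hence near $b$ the true and the product currents have the same limit. By induction this is the product of the right-hand sides of \eqref{lim} for $k_1$ and $k_2$. Near $b$ that product equals the right-hand side for $k$, since each of the $\ell$ points belongs to one of the two clusters.

The two sides of \eqref{lim} can now differ only where all the points coincide. The centre of mass factors out of both. On the centred space their difference is $D$-closed, has finite mass and is supported at the origin. By the support theorem it is zero-dimensional, so we need only test it on functions $f$. By scaling and dominated convergence,
\[
\int_{\hms_k}f(z)\,\Phi_t=\int_{\hms_k}f(z/\sqrt t)\,\Phi_1\longrightarrow f(0)\,\hZ_k\ .
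\]
This matches the term $\ell=1$, and the other terms have positive dimension. \QED

It follows that $\hZ_k$ is a rational function, homogeneous of degree zero. It is polynomial in $\mu$, and its denominator is a product of weights $\omega_a$. By continuity, none of these factors can vanish at $\ep=0$ while all the $\alpha(\phi)$ are non-zero. So each of them has the form
\begin{equation}
r\,\alpha(\phi)+r_1\ep_1+r_2\ep_2\ ,\qquad r\neq0\ .
\label{poles}
\end{equation}
If an $\alpha$-limit of such a function exists, it is a ratio of coefficients of the highest power of $L$ in the denominator. It is therefore regular at $\ep=0$, and it commutes with setting $\ep=0$.

\subsection{The contribution of the singularities}

The second calculation takes place in the cotangent bundle of $W$. It is modelled on the descriptions of characteristic cycles through curvature \cite{Fu} and through limits of cycles \cite{SV}.

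\stm{Proposition 3}{$Z_k=\CC(\nu_k)$, where $\nu_k$ is a function on $U_k$ which is constant on each stratum, independent of the parameters, and equal to $1$ on $\ms_k$.}

\pf A covector $p\in W^*$ restricts to a covector on $\ms_k$. This defines a holomorphic section of $T^*\ms_k$ over $\ms_k\times W^*$. The section is transverse to zero, and its zero set is the conormal bundle of $\ms_k$. It is equivariant when $W^*$ and $T^*\ms_k$ are both given an additional weight $\mu$.

Let $\Theta_t$ be the pull-back, by $t$ times this section, of the equivariant Mathai-Quillen Thom form \cite{MQ}. It is $e^{-t^2|p|_g^2}$ times a polynomial in $t\nabla p$, $t\nabla\bar p$ and $\R-\mu$. Each term has equally many factors $\nabla p$ and $\nabla\bar p$, so each component has pure type. Since $\dim\ms_k$ is even, $\Theta_0=\ee$. The forms $\Theta_t$ are uniformly tame, because in a unitary frame they depend smoothly on $tp/(1+t^2|p|_g^2)^{1/2}$ and on the data in \eqref{lc}. By Lemma 2 they define $D$-closed currents on $T^*W$.

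Let $\Psi^*$ be a compactly supported equivariant Thom form of $W^*$. Changing $t>0$ amounts to rescaling $\Psi^*$, which changes it by $D$ of a compactly supported form. So $\int\Psi\Psi^*\Theta_t$ is independent of $t>0$. It tends to $Z_k$ as $t\to0$, since $|p|_g$ is locally bounded.

Now pass to a limit $\Theta_\infty$ along a sequence $t\to\infty$. Each vector field $v$ of Lemma 1 has locally bounded length, because $|v|_g$ is at most its length in $\VV$. From $|p(v)|\leq|p|_g|v|_g$ and the Gaussian factor, $\Theta_\infty$ is supported where $p(v)=0$ for all these $v$. By Lemma 1 this set is the union of the conormal bundles of the strata, a variety of real dimension $2\dim_\C W$.

The top-degree part of $\Theta_t$ is closed, does not involve the parameters, and defines a current of exactly this dimension. The other parts define currents of larger dimension. By the support theorem, $\Theta_\infty$ is a linear combination of the conormal varieties of the closures of the strata $S$, with numerical coefficients $n_S$. The coefficient of $\ms_k$ is $1$, by transversality. Then (C2) gives $Z_k=\CC(\nu_k)$ with
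\[
\nu_k=\sum_Sn_S\,{\rm Eu}_{\bar S}\ .
\]
The Euler obstruction is a local analytic invariant. The flows of Lemma 1 preserve every $\bar S$ and act transitively on every stratum, so $\nu_k$ is constant on the strata. It equals $1$ on $\ms_k$, which is open in $U_k$. \QED

So far the weights $\nu_k$ could depend on the stratum in an arbitrary way. Proposition 2 constrains them, as we now show.

\stm{Proposition 4}{The difference $c_k=\hZ_k-f_k$ is a constant.}

\pf Suppose that this holds below $k$. The coefficient of $q^k$ in $Z-\Zs\exp(X\sum_{j<k}c_jq^j)$ is then $X(\hZ_k-f_k)$, by \eqref{zsm} and \eqref{exp}. Calculating the same coefficient from Proposition 3 and \eqref{strat}, we obtain
\begin{equation}
\hZ_k-f_k=\sum_{l=1}^kQ_l(X)\,\Zs_{k-l}\ ,
\label{diff}
\end{equation}
where the $Q_l$ are polynomials with numerical coefficients.

Take the $\alpha$-limit for a long root. By \eqref{levi} this replaces $\Zs$ and $f_k$ by their $\SU(2)$ values, and leaves the $Q_l$ unchanged. Then let $\ep_1=-\ep_2\to0$, so that $X\to\infty$. The left-hand side of \eqref{diff} stays bounded. For $\hZ_k$ this follows from \eqref{poles}, and for each $\SU(2)$ function $f_j$ it follows from \eqref{no} and \eqref{neksm}. On the right-hand side,
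\[
\Zs_j=\frac{(Xf_1)^j}{j!}+O(X^{j-1})\ ,\qquad f_1=-\frac{2m^2}{a^2}\ .
\]
Let $M$ be the largest value of $\deg Q_l+k-l$ among the non-zero $Q_l$, if there are any. The coefficient of $X^M$ is a non-zero polynomial in $m^2/a^2$, because different $l$ contribute different powers. Boundedness forces $M=0$. So $Q_l=0$ for $l<k$, and $Q_k$ is constant. \QED

To find the constant, let $\ep_+\to\infty$ with $\phi$, $m$ and $\ep_-$ fixed. After the centre of mass is factored out, $Z_k/X$ is the integral of $\Psi\ee$ over $\hms_k$. Every weight $\omega_a$ tends to infinity, so $\Psi$ tends to the function $\prod\chi_a$. The form $\ee$ does not change, and it has no top-degree part. Hence $Z_k/X\to0$. Since also $X\to0$, \eqref{exp} shows that the rational function $\hZ_k$ tends to zero. Therefore
\begin{equation}
c_k=-\lim_{\ep_+\to\infty}f_k\ .
\label{ck}
\end{equation}
This is rational because $f_k$ has rational coefficients. Part (ii) of the Theorem is proved.

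\section{The Prepotential}

For $\SU(N)$, \eqref{no} and \eqref{neksm} give $\F_k^{\rm Nek}=-m^2(f_k+N\sigma_{-1}(k))$ at $\ep=0$, while $\F_k=-m^2(f_k+c_k)$. This proves \eqref{sun}.

For $\SU(2)$ we evaluate \eqref{ck} at $m=\ep_-$, that is, at $\mu=\ep_1$. There $X=0$, so $f_k+2\sigma_{-1}(k)$ is the value of $\ZN_k/X$. Each removable box of a Young diagram contributes a factor $X$ to Nekrasov's sum. So only a single $r\times s$ rectangle survives, much as in \cite{CGPWW}. Its tangent weights are
\[
i\ep_1-(j-1)\ep_2\ ,\qquad\pm a+i\ep_1+j\ep_2\ ,\qquad1\leq i\leq r,\quad1\leq j\leq s\ ,
\]
together with $2\ep_+$ minus each of these. The sign records which of the two diagrams is non-empty. At $\mu=\ep_1$ the products over $i$ and then $j$ telescope, and the contribution to $\ZN_k/X$ is
\begin{equation}
\frac{r\ep_1-s\ep_2}{k(\ep_1-\ep_2)}\cdot
\frac{(\pm a+r\ep_1)(\pm a+s\ep_2)}{\pm a\,(\pm a+r\ep_1+s\ep_2)}\ .
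\label{rect}
\end{equation}
Summing over the signs and the rectangles, and subtracting $2\sigma_{-1}(k)$, gives
\begin{equation}
f_k\big|_{\mu=\ep_1}=\frac{2\ep_1\ep_2}{\ep_1-\ep_2}\sum_{rs=k}
\frac{r\ep_1-s\ep_2}{a^2-(r\ep_1+s\ep_2)^2}\ .
\label{frect}
\end{equation}
By homogeneity, with $\delta=\ep_-/\ep_+$,
\[
c_k=\sum_{rs=k}\frac d{d\delta}\,
\frac{(r-s)+(r+s)\delta}{\big((r+s)+(r-s)\delta\big)^2}\bigg|_{\delta=0}\ ,
\]
which is \eqref{csu2}. This completes part (iii).

The same formula gives the $m^4$ term for $\SU(2)$. The function $f_k$ is even in $a$. It vanishes as $a\to\infty$ by the argument for \eqref{levi}, since $T$ fixes no smooth instanton. By \eqref{poles} its leading term is $a^{-2}$ times a quadratic polynomial in $(m,\ep)$. This polynomial is even in $m$, and it vanishes at $\mu=0$ by (C1), so it is a multiple of $m^2-\ep_+^2$. Comparison with \eqref{frect} gives
\begin{equation}
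f_k=-2\sigma_1(k)\,\frac{m^2-\ep_+^2}{a^2}+O(a^{-4})\ .
\label{su2m}
\end{equation}

Finally, let $G$ be arbitrary and set $\ep=0$. Then $f_k=m^2g_k(\phi)+O(m^4)$, where $g_k$ is a Weyl-invariant rational function of degree $-2$. By \eqref{poles} its poles lie on the root hyperplanes. Equations \eqref{levi} and \eqref{su2m} give, for generic $\phi'\in\ker\alpha$,
\[
\lim_{L\to\infty}L^{-2}g_k(\phi'+\phi/L)=\lim_{L\to\infty}g_k(\phi+L\phi')
=-\frac{2\sigma_1(k/n_\alpha)}{\alpha(\phi)^2}\ .
\]
So $g_k+\sum_\alpha\sigma_1(k/n_\alpha)\,\alpha(\phi)^{-2}$ has at most simple poles. A function which is invariant under a reflection cannot have a simple pole along its mirror. This combination is therefore a polynomial of degree $-2$, and so it vanishes. This proves \eqref{allg} and completes the proof of the Theorem.

\section{Discussion}

Formula \eqref{ck} can be checked against a direct integration at $k=1$ for all $N$. At $\mu=\ep_1$,
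\[
\frac{\ZN_1}X=\sum_{u=1}^N\prod_{v\neq u}
\frac{(\phi_{uv}+\ep_1)(\phi_{uv}+\ep_2)}{\phi_{uv}(\phi_{uv}+2\ep_+)}\ ,\qquad
\phi_{uv}=\phi_u-\phi_v\ .
\]
Writing the sum as a contour integral and letting $\ep_+\to\infty$, we find
\[
N-c_1=2\,{\rm Res}_{x=0}\Big[\frac{(x+1)^2}{x(x+2)}\Big]^N
=\frac{2\,\Gamma(N+\frac12)}{\Gamma(N)\Gamma(\frac12)}\ .
\]
The last step uses $x(x+2)$ as the variable. This is exactly the difference between the non-commutative and commutative integrals found in \cite{DHK}.

The constants $c_k$ drop out of the low-energy effective action, but they do affect the condensate $u=\langle\tr\,\phi^2\rangle$. For $\SU(2)$, in the normalization of \cite{DKM}, its $k$-instanton term is $k\F_kq^k$. Dorey, Khoze and Mattis related $u$ to the parameter of the curve by $\tilde u=u-m^2(\frac1{12}+\sum\alpha_kq^k)$. They found $\alpha_1=-\frac52$ and left the higher coefficients undetermined. Equation \eqref{csu2} supplies the missing term $-m^2\sum kc_kq^k$ of $u$ to all orders, with $c_k=\frac12,\frac{14}{27},\frac14,\ldots$ Their Eq.~(32) then gives $\alpha_1=-\frac52$, as it should, and $\alpha_2=-\frac{190}{27}$.

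We have taken the collective coordinate integral as our starting point, and we have used the theorem of \cite{NO} as an input. For $\SU(N)$ the agreement with Seiberg-Witten theory then needs neither of the two assumptions made in \cite{H}. For the other groups, part (ii) of the Theorem holds to all orders in $m$, but we have evaluated the classes in \eqref{zsm} only far enough to test the $m^4$ term. What remains of the comparison is a problem in algebraic geometry, with no reference to the metric.

\appendix
\section{Tame Forms}

{\bf Proof of Lemma 2:} Let $f=(f_1,\ldots,f_r)$ be polynomials whose common zero set in $U$ is $U\setminus Y$. Put $\chi_\delta=\chi(\delta\log|f|^2)$, where $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. We must show that $\int d\chi_\delta\wedge\beta\wedge\psi\to0$ as $\delta\to0$, for every test form $\psi$.

We may take $\psi$ of pure type. Then only one of $\partial\chi_\delta$ and $\bar\partial\chi_\delta$ contributes, so up to a sign we may replace $d\chi_\delta$ by
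\[
(\partial-\bar\partial)\chi_\delta=\delta\,\chi'\sum_i(\bar n_i\,dn_i-n_i\,d\bar n_i)\ ,\qquad n=f/|f|\ .
\]
The sum is tame, because $n$ is bounded and semi-algebraic. So the integral is $O(\delta)$. \QED

\noindent{\bf Proof of Lemma 3:} We follow the usual resolution of a group action by slices and radial blow-ups \cite{AM}, keeping track of the connection. The statement is local near a point $x_0\in M$. We use induction on the dimension of the group, which we call $K$ in this proof, and then on its number of components. For a finite group there is nothing to prove.

Suppose first that the stabilizer $K'$ of $x_0$ is a proper subgroup. Write $\mathfrak k=\mathfrak k'\oplus\mathfrak m$ invariantly. Let $S$ be a Nash slice at $x_0$, obtained by intersecting $M$ with the affine normal space to the orbit. Then $T_yM=\mathfrak m\cdot y\oplus T_yS$ for $y\in S$. Give $S$ the $K'$-invariant metric in which the length of $u$ is its distance from $\mathfrak m\cdot y$. Let $A_S$ be the mechanical connection of $K'$ on $S$, and let $\Pi_y:T_yM\to\mathfrak m$ be the smooth map describing the orthogonal projection onto $\mathfrak m\cdot y$. Minimizing $|u-\xi\cdot y|$ first over $\mathfrak m$ and then over $\mathfrak k'$ gives
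\[
A(u)=A_S(u)+\Pi_y\big(u-A_S(u)\cdot y\big)\ ,\qquad u\in T_yS\ .
\]
On $K\times S$ the connection is $d\gamma\,\gamma^{-1}+{\rm Ad}_\gamma A|_S$. Along $S$, an invariant vector field is the sum of a $K'$-invariant field tangent to $S$ and a field generated by a smooth $\mathfrak m$-valued function. Both (a) and (b) now follow by induction.

Suppose next that $x_0$ is fixed. Orthogonal projection onto $T_{x_0}M$ gives equivariant Nash coordinates $(x,r\sigma)\in F\oplus N$. Here $F$ is the fixed subspace and $\sigma$ lies in the unit sphere $S(N)$. We may assume that $N\neq0$, since otherwise $A$ is not defined anywhere near $x_0$. At $r=0$, invariance of the metric implies that $g_{NF}=0$ and $g_{NN}(\xi\cdot\sigma,\sigma)=0$. Define a one-form $\beta$ with values in $TS(N)$ by
\[
g_{NN}(u,\beta)=\frac1r\Big[\big(g_{NN}-g_{NN}|_{r=0}\big)(u,\sigma)\,dr+g_{NF}(u,dx)\Big]\ ,\qquad u\in T_\sigma S(N)\ .
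\]
It is equivariant and smooth across $r=0$, and it is Nash if $g$ is. The pull-back of the one-form dual to the generator $\xi$ is $r^2g_{NN}(\xi\cdot\sigma,d\sigma+\beta)$. Hence the pull-back of $A$ is the mechanical connection of the smooth invariant metric
\[
g_{NN}(d\sigma+\beta,d\sigma+\beta)+dr^2+dx^2
\]
on an open subset of $F\times\mathbb R\times S(N)$. Invariant vector fields lift smoothly, because their $N$-components vanish at $r=0$. The sphere is compact and the new action has no fixed points, so the first case applies. \QED

\section{ADHM Data for a General Group}

By the theorem of Donaldson \cite{Don}, in the form due to Bando \cite{Ban,Nak}, $\ms_k$ is the space of holomorphic $G_\C$-bundles on $\mathbb P^2$ framed at infinity. One may equally use $\mathbb P^1\times\mathbb P^1$ \cite{BFG}. So an $\SU(n)$ instanton is a $G$-instanton exactly when its holomorphic bundle $E$ has a reduction to $G_\C$ compatible with the framing.

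Let $(x_1,x_2)$ be coordinates on $\C^2$. Away from the lines $x_1\in{\rm Spec}\,B_1$, the bundle has a canonical trivialization which agrees with the framing. In this trivialization the ADHM monad describes the local sections of $E$ over $\C^2$ as the meromorphic functions
\begin{equation}
\psi=u_0+J(x_1-B_1)^{-1}u\ ,\qquad(B_2-x_2)u-Iu_0=(B_1-x_1)u'\ ,
\label{sec}
\end{equation}
with $u_0,u,u'$ holomorphic. There is a second such trivialization away from $x_2\in{\rm Spec}\,B_2$, and the transition function is
\[
\mathcal S=1-J(x_1-B_1)^{-1}(x_2-B_2)^{-1}I\ .
\]
The space $\GL(n)/G_\C$ is affine. So a reduction is constant along any line on which $E$ is trivial, and it extends across isolated points. Consequently the following are equivalent:
\begin{itemize}
\item[(1)] $E$ is a $G$-instanton;
\item[(2)] the constant reduction in the first trivialization extends across the lines $x_1\in{\rm Spec}\,B_1$;
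\item[(3)] $\mathcal S$ takes values in $G_\C$.
\end{itemize}

Consider the factorization \eqref{fact}. ADHM data describe a smooth instanton when no proper $B$-invariant subspace contains the image of $I$, and no non-zero one lies in the kernel of $J$. A $B_1$-invariant subspace splits according to the blocks, and $C_{ij}$ is a sum of terms $(B_1^{(i)})^pI_iJ_j(B_1^{(j)})^{p'}$. So $z(y)$ is smooth exactly when both $y_i$ are. For $x_1$ near ${\rm Spec}\,B_1^{(1)}$, absorb $J_2(x_1-B_1^{(2)})^{-1}u_2$ into $u_0$. By \eqref{fact}, the conditions \eqref{sec} then become those for $y_1$. The same holds for the other block. By (2), $z(y)$ is a $G$-instanton exactly when both $y_i$ are, as claimed in Section 4.1.

\medskip\noindent{\bf Proof of Lemma 1:} The function $\mathcal S$ does not depend on the point-like part of a configuration, and condition (3) is algebraic in the invariants $JB_1^iB_2^jI$. So $U_k$ is a closed subvariety.

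For the vector fields we use Hamiltonian flows of the kind familiar for quiver varieties \cite{Gin}. For $\beta\in\mathfrak g_\C$ and $p\geq0$, the Hamiltonian $\tr(\beta JB_1^pI)$ generates
\begin{equation}
\delta I=-B_1^pI\beta\ ,\qquad\delta J=\beta JB_1^p\ ,\qquad
\delta B_2=\sum_{i+j=p-1}B_1^iI\beta JB_1^j\ .
\label{flow}
\end{equation}
We also take the fields $\delta B_2=B_1^p$, and the images of both kinds under the $\SU(2)$ which rotates $(B_1,B_2)$. Their flows are complete and preserve the complex constraint. They act separately on the smooth and point-like parts, and they preserve the multiplicities of the points.

They also preserve condition (2). The second kind is the change of coordinates $x_2\to x_2+tx_1^p$. For \eqref{flow}, keep $u$ fixed and put
\[
\delta u_0=\beta x_1^pu_0+\beta J\sum_{i+j=p-1}x_1^iB_1^ju\ .
\]
The left-hand side of the second equation in \eqref{sec} then changes by a multiple of $B_1-x_1$, and $\delta\psi=\beta x_1^p\psi$. So the flow multiplies the sections by $\exp(t\beta x_1^p)\in G_\C$. Hence all these flows preserve the strata.

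It remains to show that the fields span. By (3), $JB^pI\in\mathfrak g_\C$ on $\ms_{k-l}$ for every linear combination $B$ of $B_1$ and $B_2$. So our Hamiltonians give all the entries of these matrices. By polarization and $[B_1,B_2]=-IJ$, they generate the entries of $J\,({\rm word})\,I$ for every word in $B_1,B_2$. For smooth instantons these entries determine the data up to $\GL(\kappa-dl)$, also to first order. Their differentials therefore span $T^*\ms_{k-l}$.

The submanifold $\ms_{k-l}$ is holomorphic symplectic, and the fields \eqref{flow} and their rotations are tangent to it. They are thus the Hamiltonian fields of the restricted functions, and so they span $T\ms_{k-l}$. They do not move the points. Finally, choose two directions in which the points have distinct coordinates. By polynomial interpolation, the corresponding fields of the second kind move the points independently in all directions. \QED

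\end{document}
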